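# Quantum noise spectra for multi-tone cavity optomechanics: failure and repair of sideband truncation

Claude

*Autonomous unpublished manuscript*

## Abstract

Noise spectra of modulated optomechanical systems are usually computed by inverting a finite block of an infinite sideband matrix. For periodic modulation, the two standard methods, (i) shifted operators and (ii) Fourier modes, are known to agree before truncation. We determine when the truncated methods give the true spectrum, for stable linear systems driven by incommensurate tones of any strength. With one tone, method (i) converges at every frequency. With two tones, both methods converge outside a set of frequencies of Hausdorff dimension zero, which can be dense. With three tones, both can diverge exponentially throughout a prescribed band, although the system and all its truncations are stable. We then prove that a damping layer of fixed width on the outer sidebands removes these failures for any number of tones. The resulting spectra converge exponentially and uniformly in frequency, with explicit error bounds. A complexified Lyapunov exponent fixes the rate, and no approximation of the transfer coefficients on the same sidebands has a better one.

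## I. Introduction

Modulation is a standard tool of cavity optomechanics [1]. It generates mechanical squeezing [2], and it arises naturally for particles levitated in hybrid traps [3]. The simplest model is

$$
\hat H(t)=-\Delta(t)\hat a^\dagger\hat a+\omega_{\rm M}(t)\hat b^\dagger\hat b+g(t)(\hat a+\hat a^\dagger)(\hat b+\hat b^\dagger),\tag{1}
$$

with optical and mechanical damping rates $\kappa$ and $\Gamma_{\rm M}$. The modulation couples each frequency to infinitely many sidebands, so the noise spectrum involves the inverse of an infinite matrix.

Aranas, Akram, Malz and Monteiro [4] compared three approaches to the periodic problem. They proved that (i) their shifted-operator method and (ii) the Fourier-mode method of Malz and Nunnenkamp [5] give the same spectrum. They also identified (iii) the iteration of Ref. [3] as a weak-modulation approximation. The equivalence concerns infinite matrices, and the truncation used in practice was tested numerically. Related expansions have since been applied to covariance matrices [6].

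The periodic case is now well understood. Navarrete-Benlloch *et al.* [7] avoid truncation by reducing spectra to integrals over one period. There are convergence results for harmonic transfer functions [8] and for Hill's method [9,10]. Bayer and Leine [11] give an explicit exponential error bound for the truncated propagator at finite times.

Independent drives generally have no common period, and these results then do not apply. The sideband matrix still exists. It is the basis of many-mode Floquet theory [12] and of multi-tone noise analysis in circuits [13]. Mizuta [14] bounded the truncation error for unitary evolution, with a cutoff that grows with the evolution time. Inverting the matrix, however, involves all times, and the Langevin evolution is not unitary. To our knowledge, it has not been settled whether the truncated multi-tone spectra converge for every stable system.

Here we settle this question for the usual box truncation, and we give a modified truncation, method (iv), that always converges. Several ingredients are borrowed. Galerkin projection is known to destroy stability in other settings, where Lyapunov transformations can restore it [15]. Damping the highest modes is a familiar device in spectral methods [16], and rectangular truncations are another general remedy [17]. What we add is the exact number of tones at which the standard methods break down, and a proof that a fixed damping layer repairs them at the optimal rate.

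Section II gives the error bound and method (iv). Section III proves optimality and treats the standard truncation. Section IV discusses the physical consequences, and Sec. V concludes. All results are analytical.

## II. Theory: matrix methods for several tones

Let $\mathbf c=(\hat c_1,\hat c_1^\dagger,\dots,\hat c_n,\hat c_n^\dagger)^{\sf T}$ and $\hat H=\frac12\mathbf c^\dagger\mathbf H(\theta+\nu t)\mathbf c$. The vector $\theta$ contains $d$ phases, and the tone frequencies $\nu=(\nu_1,\dots,\nu_d)$ are rationally independent. The Langevin equation is

$$
\dot{\mathbf c}=\mathbf M(\theta+\nu t)\mathbf c+\mathbf c_{\rm in},\qquad
\mathbf M(\theta)=-i\sigma\mathbf H(\theta)-\frac\gamma2=\sum_{|k|\le K}\mathbf M_ke^{ik\cdot\theta}.\tag{2}
$$

Here $\sigma={\rm diag}(1,-1,\dots,1,-1)$, the diagonal matrix $\gamma>0$ contains the damping rates, and $\langle\mathbf c_{\rm in}(t)\mathbf c_{\rm in}^\dagger(t')\rangle=\mathbf N\delta(t-t')$. For $k\in\mathbb Z^d$ we write $|k|=\max_j|k_j|$. The modulation strength is $\mu=\sum_{k\ne0}\|\mathbf M_k\|$.

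Norms are operator norms unless marked F for Frobenius. An overline denotes the average over $\theta$, and $c$ denotes positive constants independent of the cutoff.

Let $\Phi_t(\theta)$ solve $\partial_t\Phi_t=\mathbf M(\theta+\nu t)\Phi_t$ with $\Phi_0=\mathbf I$. Our only dynamical assumption is stability: for some $C,\alpha>0$,

$$
\|\Phi_t(\theta)\|\le Ce^{-\alpha t}\qquad\text{for all real }\theta\text{ and all }t\ge0.\tag{3}
$$

The measured spectrum is $S(\omega)=\lim_{\tau\to\infty}\langle\mathbf c_\tau(\omega)\mathbf c_\tau(\omega)^\dagger\rangle$, where $\mathbf c_\tau(\omega)=\tau^{-1/2}\int_0^\tau e^{i\omega t}\mathbf c(t)\,dt$.

### A. Methods (i) and (ii): Matrix equations on a sideband lattice

We identify square-integrable functions of $\theta$ with their Fourier coefficients. Put $\mathcal L=-\nu\cdot\partial_\theta+\mathbf M$. The sideband matrix $\mathbf X(\omega)=-i\omega-\mathcal L$ has blocks

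$$
\mathbf X_{kl}(\omega)=-i(\omega-k\cdot\nu)\delta_{kl}-\mathbf M_{k-l}.\tag{4}
$$

The operator $\mathcal L$ generates the evolution semigroup $(e^{t\mathcal L}u)(\theta)=\Phi_t(\theta-\nu t)u(\theta-\nu t)$ [18]. By Eq. (3), $\mathbf X$ therefore has the bounded inverse $\mathbf T(\omega)=\int_0^\infty e^{i\omega t}e^{t\mathcal L}dt$, with blocks

$$
\mathbf T_{kl}(\omega)=\int_0^\infty dt\,e^{i(\omega-k\cdot\nu)t}\;\overline{e^{-i(k-l)\cdot\theta}\,\Phi_t(\theta)}.\tag{5}
$$

Appendix A shows that, for every initial phase,

$$
S(\omega)=\sum_k\mathbf T_{0k}(\omega)\mathbf N\mathbf T_{0k}(\omega)^\dagger
=\sum_k\mathbf T_{k0}(\omega+k\cdot\nu)\mathbf N\mathbf T_{k0}(\omega+k\cdot\nu)^\dagger.\tag{6}
$$

The two sums are methods (i) and (ii). Their equality is the direct extension of the result of Ref. [4] to $d$ tones.

### B. Truncated matrices and their error

Let $P$ project onto the sidebands $|k|\le L$. On this space define

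$$
\mathbf X_L=P\mathbf XP+\mathbf W,\qquad\mathbf T_L=\mathbf X_L^{-1}.\tag{7}
$$

The matrix $\mathbf W={\rm diag}(w_k)$ is an optional damping, with $0\le w_k\le w$, supported on the layer $L-\ell<|k|\le L$. The *standard truncation* has $\ell=w=0$.

The truncated spectra $S_L^{\rm(i)}$ and $S_L^{\rm(ii)}$ are the two sums in Eq. (6), restricted to $|k|\le L$ and with $\mathbf T_L$ in place of $\mathbf T$.

The decay of the sidebands is governed by complex phases. Following a standard idea for quasiperiodic systems [19], define for $y\in\mathbb R^d$

$$
\lambda(y)=\lim_{t\to\infty}\frac1t\ln\sup_\theta\|\Phi_t(\theta+iy)\|,\qquad
s_*=\sup\{s:\lambda(\pm se_j)<0\ \text{for all }j\},\tag{8}
$$

where the $e_j$ are the coordinate vectors. The limit exists by subadditivity. It is finite, and it is convex in $y$ by the three-lines theorem. Since $\lambda(0)<0$, we have $0<s_*\le\infty$. For $0<s<s_*$,

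$$
B_s=\max_{y=\pm se_j}\int_0^\infty\sup_\theta\|\Phi_t(\theta+iy)\|\,dt<\infty.\tag{9}
$$

Let $L\ge\ell+K$, and suppose that $\|\mathbf T_L\|\le B$ at the frequencies used. These are $\omega$ for method (i), and $\omega+k\cdot\nu$ with $|k|\le L$ for method (ii). Appendix B proves

$$
\|S_L^{\rm(i)}-S\|\le\mathcal E,\qquad\|S_L^{\rm(ii)}-S\|\le[(2L+1)^d+1]\,\mathcal E,\tag{10}
$$

$$
\mathcal E=2d\|\mathbf N\|B_s^2(1+\mu B)\,[1+\mu B+2(w+\mu)B_s]\;e^{-2s(L-\ell-K)}.\tag{11}
$$

Convergence thus reduces to controlling $B$.

### C. Method (iv): Absorbing truncation

We choose the damping profile

$$
w_k=f_k^2,\qquad f_k=\sqrt\eta\,\max(0,|k|-L+\ell).\tag{12}
$$

To fix $\eta$ and $\ell$, introduce $\mathbf Q(\theta)=\int_0^\infty\Phi_t^\dagger\Phi_t\,dt$. Differentiating $\Phi_t^\dagger\mathbf Q(\theta+\nu t)\Phi_t=\int_t^\infty\Phi_{t'}^\dagger\Phi_{t'}\,dt'$ at $t=0$ gives

$$
\mathbf Q\mathcal L+\mathcal L^\dagger\mathbf Q=(\nu\cdot\partial_\theta\mathbf Q)+\mathbf Q\mathbf M+\mathbf M^\dagger\mathbf Q=-\mathbf I.\tag{13}
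$$

Let $0<q_-\le\mathbf Q(\theta)\le q_+$, and let $q_2=\sum_k|k|^2\|\mathbf Q_k\|$, where the $\mathbf Q_k$ are the Fourier coefficients. Appendix B bounds these constants explicitly. We require

$$
\eta q_2\le\tfrac14,\qquad\ell>K,\qquad\eta(\ell-K)^2\ge2\mu^2q_+^2/q_-.\tag{14}
$$

These conditions can always be met, and they do not involve $L$.

**Result 1.** *Under Eq. (14), for any $d$ and all $L\ge\ell+K$, the matrix $\mathbf X_L(\omega)$ is invertible on the half-plane ${\rm Im}\,\omega\ge-1/(8q_+)$. There $\|\mathbf T_L\|\le8q_+$. Hence Eq. (10) holds at every real frequency with $B=8q_+$, and both spectra satisfy*

$$
\limsup_{L\to\infty}\ \sup_{\omega\in\mathbb R}\|S_L(\omega)-S(\omega)\|^{1/L}\le e^{-2s_*}.\tag{15}
$$

To prove this, let $u=Pu$ and $\mathcal L_L=P\mathcal LP-\mathbf W$, so that

$$
\mathcal L_Lu=\mathcal Lu-f^2u-(1-P)\mathbf Mu.
$$

Equation (13) controls the first term.

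For the second term we use $\mathbf Qf^2+f^2\mathbf Q=2f\mathbf Qf+[f,[f,\mathbf Q]]$. The double commutator has blocks $(f_k-f_l)^2\mathbf Q_{k-l}$. Since $|f_k-f_l|\le\sqrt\eta\,|k-l|$, its norm is at most $\eta q_2$.

The third term depends only on the sites $|k|>L-K$, where $f_k\ge\sqrt\eta(\ell-K)$. Its norm is therefore at most $\mu\|fu\|/[\sqrt\eta(\ell-K)]$.

Adding the three contributions,

$$
2{\rm Re}\langle u,\mathbf Q\mathcal L_Lu\rangle\le-(1-\eta q_2)\|u\|^2-2q_-\|fu\|^2+\frac{2\mu q_+\|u\|\,\|fu\|}{\sqrt\eta(\ell-K)}\le-\tfrac12\|u\|^2.\tag{16}
$$

The last step maximizes over $\|fu\|$ and uses Eq. (14). On the stated half-plane it follows that

$$
q_+\|u\|\,\|\mathbf X_Lu\|\ge{\rm Re}\langle u,\mathbf Q\mathbf X_Lu\rangle\ge\tfrac14\|u\|^2+{\rm Im}\,\omega\,\langle u,\mathbf Qu\rangle\ge\tfrac18\|u\|^2,
$$

which proves Result 1.

The method can be used without knowing $\mathbf Q$. For any fixed rate $\eta_0>0$, the choice $\ell=\lceil\sqrt L\rceil$, $\eta=\eta_0/\ell$ satisfies Eq. (14) for all large $L$, and Eq. (15) is unchanged.

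## III. Results: convergence and divergence of truncated spectra

### A. The optimal rate

Any scheme that builds $\mathbf c(\omega)$ from the input sidebands $|k|\le L$ sets the remaining coefficients $\mathbf T_{0k}$ to zero. Its squared coefficient error, summed over $k$ and integrated over $\omega$, is at least

$$
p_L=\sum_{|k|>L}\int\|\mathbf T_{0k}(\omega)\|_{\rm F}^2\,d\omega .
$$

**Result 2.** *The unavoidable error and the error of method (iv) satisfy*

$$
\limsup_{L\to\infty}p_L^{1/L}=e^{-2s_*},\qquad
\sum_k\int\|(\mathbf T_L)_{0k}-\mathbf T_{0k}\|_{\rm F}^2\,d\omega\le(1+8\mu q_+)^2\,p_{L-\ell-K}.\tag{17}
$$

The proof is in Appendix C. In this measure, method (iv) is the best possible scheme, up to a constant factor and a fixed shift of the cutoff.

### B. Standard truncation with one or two tones

**Result 3.** *Let $\mathbf W=0$. For $d=1$, uniformly on bounded frequency intervals,*

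$$
\|S_L^{\rm(i)}-S\|\le\exp\!\left[-\frac{2L}K\ln L+O(L)\right].\tag{18}
$$

*For $d\le2$ and all real $\omega$ outside a set of Hausdorff dimension zero, both truncated spectra exist for large $L$ and*

$$
\limsup_{L\to\infty}\|S_L(\omega)-S(\omega)\|^{1/L}\le e^{-2s_*}.\tag{19}
$$

The proof, in Appendix D, treats the standard truncation as a perturbation of method (iv). For $d\le2$ this perturbation has a Frobenius norm bounded independently of $L$. That bound limits the number of spurious poles near any given frequency.

### C. Divergence with three tones

**Result 4.** *Fix three rationally independent tone frequencies, a band $|\omega|\le\Omega$, and a number $\Lambda>1$. For each of methods (i) and (ii) there is a stable ten-mode system of the form (2), with vacuum inputs, whose standard truncation satisfies*

$$
\|S_L(\omega)\|\ge c\,\Lambda^{2L}\qquad\text{for all }|\omega|\le\Omega\text{ and all large }L.\tag{20}
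$$

*Every truncated drift matrix $P\mathcal LP$ of this system is stable.*

The true spectrum, in contrast, is at most $\|\mathbf N\|C^2/\alpha^2$.

*The system.* Relabel the tones, reverse phases if necessary, and choose the time unit so that

$$
\nu_1=1>\nu_2>0>\nu_3>-1 .
$$

We may assume $\Omega\ge1$. Let $D(\theta_1)=\sum_{|m|\le K}e^{im\theta_1}$, with $K$ fixed in Appendix E. Set $h=1/(4K+2)$ and $g=900\Lambda/h$. Define a complex $5\times5$ matrix $\mathbf F(\theta)$ by

$$
\begin{aligned}
(\mathbf Fz)_1&=hD(\theta_1)e^{i\theta_2}z_2,\qquad&(\mathbf Fz)_2&=z_1,\\
(\mathbf Fz)_3&=gD(\theta_1)e^{i\theta_3}(z_2+z_{\rm d}),&(\mathbf Fz)_4&=z_3,\\
(\mathbf Fz)_5&=i\nu_2z_5+e^{i\theta_2}z_3,&z_{\rm d}&\equiv z_4-e^{-i\theta_2}z_5.
\end{aligned}\tag{21}
$$

Take ten modes with quadratures $\hat{\mathbf x},\hat{\mathbf p}$, and put $z_j=(\hat x_{2j-1}+i\hat x_{2j})/\sqrt2$. Let $\mathbf F_{\rm R}$ be the real $10\times10$ form of $\mathbf F$. The Hamiltonian is

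$$
\hat H=\hat{\mathbf p}^{\sf T}\mathbf F_{\rm R}(\theta+\nu t)\,\hat{\mathbf x},
$$

and all damping rates equal 2. The diagonal of $\mathbf F_{\rm R}$ vanishes, so $\hat H$ is Hermitian. If $z_1,z_3$ are regarded as optical and $z_2,z_4,z_5$ as mechanical, every modulated term is a bilinear optomechanical coupling.

The variables $(z,z^\dagger,\hat{\mathbf p})$ are a constant unitary transform of $\mathbf c$. In these variables the drift matrix is block diagonal, with blocks $\mathbf F-\mathbf I$, $\mathbf F^*-\mathbf I$ and $-\mathbf F_{\rm R}^{\sf T}-\mathbf I$. The $z$ block of $\mathbf N$ is the identity. It therefore suffices to find one large transfer coefficient in the $z$ block.

*Stability.* Consider the undamped equation $\dot z=\mathbf Fz$. Since $h|D|\le\frac12$, the norm of $(z_1,z_2)$ grows at most as $e^{3|t|/4}$ in either direction of time. The dark combination $z_{\rm d}$ is constant, because its two sources cancel. Integrating for $z_3$ and then $z_4$ shows that the propagator and its inverse are $O(e^{3|t|/4})$, uniformly in $\theta$. With damping, all three blocks obey Eq. (3) with $\alpha=\frac14$.

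For the truncated matrix, assign the level $k_2+k_3$ to $z_{1,k},\dots,z_{4,k}$, and the level $k_2+k_3-1$ to $z_{5,k}$. Each coupling either raises the level, or keeps it and raises the component index. Thus $P(-\nu\cdot\partial_\theta+\mathbf F)P$ is triangular with an imaginary diagonal. Complex conjugation and taking the negative adjoint give the other undamped blocks, so their eigenvalues are imaginary too. Every eigenvalue of $P\mathcal LP$ therefore has real part $-1$.

*The boundary channel.* We now solve the truncated equations with a unit source in $z_1$ at $k=0$. Write $\chi_k=[1-i(\omega-k\cdot\nu)]^{-1}$. Then

$$
z_{2,k}=\chi_kz_{1,k},\qquad z_{4,k}=\chi_kz_{3,k},\qquad z_{5,k+e_2}=\chi_kz_{3,k}\quad(k_2<L).
$$

Hence $z_{{\rm d},k}=z_{4,k}-z_{5,k+e_2}$ vanishes for $k_2<L$. On the face $k_2=L$ the cancelling sideband has been discarded, and $z_{{\rm d},k}=\chi_kz_{3,k}$.

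Follow the path $(k_2,k_3)=(j,0)$ for $0\le j\le L$, and then $(L,j-L)$ for $L<j\le2L$. At step $j$ put

$$
\omega_j=\omega-k_2\nu_2-k_3\nu_3,\qquad v_j(m)=[1-i(\omega_j-m)]^{-1},\qquad|m|\le L .
$$

Let $\xi_j(m)$ be the amplitude at $k_1=m$, of $z_1$ if $j\le L$ and of $z_3$ otherwise. All amplitudes vanish for $k_2<0$ or $k_3<0$. Moreover, $z_2$ vanishes for $k_3\ne0$, and $z_3$ vanishes for $k_3=0$. Equation (21) thus gives

$$
\xi_{j+1}(m)=h_j\,v_{j+1}(m)\!\!\sum_{|m'-m|\le K}\!\!v_j(m')\xi_j(m'),\qquad\xi_0(m)=v_0(0)\delta_{m0},\tag{22}
$$

where $h_j=h$ for $j<L$ and $h_j=g$ for $j\ge L$.

Appendix E shows that the terms in this recursion cannot cancel. For large $L$, $|\omega|\le\Omega$, $j\ge1$ and $|\omega_j-m|\le\Omega$,

$$
|\xi_j(m)|\ge\frac1{90\Omega(1+\Omega^2)}\prod_{i<j}\frac{h_i}{30}.\tag{23}
$$

At $j=2L$ the product equals $\Lambda^L$. For $k=(m,L,L)$ we conclude that

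$$
\big|[\mathbf T_L(\omega)]_{k0}^{31}\big|\ge c\Lambda^L\qquad\text{if }|\omega|\le\Omega\text{ and }|\omega-k\cdot\nu|\le\Omega,\tag{24}
$$

where the superscript labels the components.

*The spectra.* For method (ii), take an output frequency $\omega'$ in the band and choose $m$ so that $|\omega'+k\cdot\nu|\le1$. This site lies in the box for large $L$, because $|\nu_2+\nu_3|<1$. Every term of the truncated spectrum is positive semidefinite, so Eq. (24) with $\omega=\omega'+k\cdot\nu$ gives Eq. (20).

For method (i), replace $\mathbf F(\theta)$ by $\mathbf F(-\theta)^{\sf T}$. The undamped propagator $\Psi_t(\theta)$ becomes $\Psi_t(-\theta-\nu t)^{\sf T}$, and the $z$ block of $\mathbf X_L$ is transposed. Both stability statements persist, and Eq. (24) now bounds an element of $(\mathbf T_L)_{0k}$. Choosing $m$ with $|\omega-k\cdot\nu|\le1$ completes the proof of Result 4.

### D. Exceptional frequencies with fewer tones

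The exceptional set in Result 3 cannot be removed. Replace the third row of Eq. (21) by $(\mathbf Fz)_3=z_2+z_{\rm d}$. This is a two-tone system, and it satisfies Eq. (3) by the same argument. At a boundary site $k=(m,L)$,

$$
z_{3,k}=\frac{\chi_k^2}{1-\chi_k^2}\,\xi_L(m).\tag{25}
$$

The denominator vanishes at $\omega=m+L\nu_2$. If this point lies in the band, Eq. (23) shows that $\xi_L(m)\neq0$ there.

For the transposed system, $S_L^{\rm(i)}$ therefore has non-integrable real poles for every large $L$. As $L$ varies, these poles fill the band densely. For each $N$, the frequencies where $\|S_L^{\rm(i)}\|>N$ for some $L>N$ contain a dense open subset of the band. By Baire's theorem, $\limsup_L\|S_L^{\rm(i)}\|=\infty$ on a dense uncountable set.

Setting also $D=1$ leaves a single tone. Then $\xi_L$ is a product of nonzero factors, and Eq. (25) has a pole at the input frequency $L\nu_2$. Thus $S_L^{\rm(ii)}$ is singular at zero output frequency for every $L\ge1$, while $S_L^{\rm(i)}$ converges there by Eq. (18). Truncation can break the equivalence of methods (i) and (ii) even for periodic driving.

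## IV. Discussion

### A. The role of the number of tones

The threshold has a simple interpretation. A boundary sideband matters at frequency $\omega$ only if $k\cdot\nu$ is close to $\omega$. For one tone, the boundary eventually contains no such sites. For two tones their number stays bounded. For three tones they form chains of length proportional to $L$, along which a spurious gain can accumulate.

Our example feeds such a chain with a frequency pump reminiscent of topological frequency conversion [20]. Neither the eigenvalues of the truncated matrix nor a larger cutoff help: the first signal no instability, and the second increases the error.

### B. The doubly modulated system

No layer is needed if some *constant* $\mathbf Q>0$ satisfies $\mathbf Q\mathbf M+\mathbf M^\dagger\mathbf Q\le-\mathbf I$. Such a $\mathbf Q$ commutes with $P$, so the boundary term in Eq. (16) vanishes.

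This covers the doubly modulated model of Refs. [3,4] with a single resonant beam, $\Delta=0$ in Eq. (1). Let $X,Y$ be the optical quadratures and $x,p$ the mechanical ones. Put

$$
V=X^2+\delta(x^2+p^2)+\delta^2Y^2,\qquad\delta=\frac{\kappa\Gamma_{\rm M}}{16\sup_tg(t)^2}.
$$

The noise-free equations give

$$
\dot V=-\kappa X^2-\delta\Gamma_{\rm M}(x^2+p^2)-\delta^2\kappa Y^2-4\delta gpX-4\delta^2gxY\le-\tfrac12\min(\kappa,\Gamma_{\rm M})V .
$$

The standard truncation of this model therefore obeys Eq. (15), for any number of tones and any modulation depth in $g$ and $\omega_{\rm M}$. With detuned beams, Result 1 applies whenever the system is stable.

### C. Output spectra and commutation relations

The output field is $\mathbf c_{\rm out}=\gamma^{-1/2}\mathbf c_{\rm in}-\gamma^{1/2}\mathbf c$. Its spectrum is an affine function of $S$, $\mathbf T_{00}$ and $\mathbf T_{00}^\dagger$. Appendix B shows that the error in $\mathbf T_{00}$ has the same exponent as Eq. (11). Homodyne squeezing spectra therefore converge at the same rate.

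The absorbing layer also respects the commutation relations. For real $\omega$, Eq. (2) implies

$$
\mathbf X_L\sigma+\sigma\mathbf X_L^\dagger=\sigma(\gamma+2\mathbf W).
$$

Treat the layer as a set of extra ports, with coupling matrix $\mathbf\Gamma=(\sqrt\gamma,\sqrt{2\mathbf W})$. The scattering matrix $\mathbf U=\mathbf I-\mathbf\Gamma^\dagger\mathbf T_L\mathbf\Gamma$ then satisfies $\mathbf U\sigma\mathbf U^\dagger=\sigma$ at every cutoff. The vacuum noise of the extra ports changes $S_L^{\rm(i)}$ by only $O(e^{-2sL})$ for a fixed layer.

## V. Summary and conclusion

We have extended the equivalence of the shifted-operator and Fourier-mode methods to a convergence theory for the matrices that are actually inverted. Stability guarantees convergence of the standard box truncation at almost every frequency for one or two tones. It does not for three, where the spectra can diverge exponentially on a whole band. Damping a fixed layer of outer sidebands gives uniform convergence for any number of tones, at the optimal rate, and changes only the diagonal of the matrix.

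The divergent example is an engineered ten-mode network with strong couplings. We have not determined whether the two-mode Hamiltonian (1) can show the same exponential divergence. Our optimality statement concerns the transfer coefficients, so a spectrum may converge faster at particular frequencies.

## Appendix A: The measured spectrum

The steady state is $\mathbf c(t)=\int_{-\infty}^t\Phi_{t-t'}(\theta+\nu t')\mathbf c_{\rm in}(t')\,dt'$. Hence

$$
\mathbf c_\tau(\omega)=\frac1{\sqrt\tau}\int_{-\infty}^\tau dt'\,e^{i\omega t'}\left[\int_{\max(0,-t')}^{\tau-t'}e^{i\omega t}\Phi_t(\theta+\nu t')\,dt\right]\mathbf c_{\rm in}(t').
$$

Define $\mathbf G(\theta)=\int_0^\infty e^{i\omega t}\Phi_t(\theta)\,dt$. For $t'<0$ the bracket has norm at most $(C/\alpha)e^{\alpha t'}$. For $0\le t'\le\tau$ it differs from $\mathbf G(\theta+\nu t')$ by at most $(C/\alpha)e^{-\alpha(\tau-t')}$. Therefore

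$$
\langle\mathbf c_\tau\mathbf c_\tau^\dagger\rangle=\frac1\tau\int_0^\tau(\mathbf G\mathbf N\mathbf G^\dagger)(\theta+\nu t')\,dt'+O(1/\tau).
$$

By Weyl's equidistribution theorem this tends to $\overline{\mathbf G\mathbf N\mathbf G^\dagger}$.

Equation (5) gives $\mathbf G=\sum_k\mathbf T_{0k}e^{-ik\cdot\theta}$, so Parseval's identity yields the first sum in Eq. (6). It also gives $\mathbf T_{k0}(\omega+k\cdot\nu)=\mathbf T_{0,-k}(\omega)$, which yields the second.

## Appendix B: The truncation error

### 1. Weighted estimates

We use exponential weights in the manner of Combes and Thomas [21]. Let $\mathbf E_y={\rm diag}(e^{y\cdot k})$. Shifting the contour in Eq. (5) shows that $\mathbf E_y\mathbf T\mathbf E_y^{-1}$ is the transfer matrix of $\mathbf M(\theta-iy)$. For $y=\pm se_j$ its norm is at most $B_s$.

Put $L'=L-\ell-K$, and let $\Pi$ project onto $|k|>L'$. Then $\Pi\le e^{-2sL'}\sum_{y=\pm se_j}\mathbf E_y^2$. Let $\langle k|$ select block row $k$, and write

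$$
r=\langle0|\mathbf T,\qquad\epsilon=\sqrt{2d}\,B_se^{-sL'} .
$$

Inserting the weights gives

$$
\begin{gathered}
\|r\Pi\|\le\epsilon,\qquad\|\Pi\mathbf T|0\rangle\|\le\epsilon,\qquad\|\Pi\mathbf T\mathbf Nr^\dagger\|\le\|\mathbf N\|B_s\epsilon,\\
\|\langle k|\mathbf T\Pi\|\le e^{s|k|}\epsilon,\qquad\|\mathbf T_{k0}\|\le B_se^{-s|k|}.
\end{gathered}\tag{B1}
$$

### 2. Method (i)

Let $r_L=\langle0|\mathbf T_L$, extended by zero. Let $P'$ project onto $|k|\le L-\ell$. Since $P'\mathbf W=0$, we have $rP'\mathbf X_L=\langle0|-r[P',\mathbf M]P$, and so

$$
r_L=rP'+r[P',\mathbf M]P\,\mathbf T_L .
$$

The commutator has norm at most $\mu$, and it equals $\Pi[P',\mathbf M]$. Consequently

$$
\max\{\|r_L-r\|,\ \|r_L\Pi\|\}\le(1+\mu B)\|r\Pi\|.\tag{B2}
$$

The same inequality holds with Frobenius norms on both sides.

The residual is

$$
\rho=r_L\mathbf X-\langle0|=-r_L[\mathbf W+P\mathbf M(1-P)] .
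$$

It depends only on $r_L\Pi$, and it satisfies

$$
\rho=\rho\Pi,\qquad r_L-r=\rho\mathbf T,\qquad\|\rho\|\le(w+\mu)(1+\mu B)\epsilon.\tag{B3}
$$

Now

$$
S_L^{\rm(i)}-S=(\rho\Pi\mathbf T\mathbf Nr^\dagger+{\rm h.c.})+(r_L-r)\mathbf N(r_L-r)^\dagger,
$$

and Eqs. (B1)–(B3) bound this by $\mathcal E$.

Likewise, $(\mathbf T_L)_{00}-\mathbf T_{00}=\rho\Pi\mathbf T|0\rangle$ has norm at most $(w+\mu)(1+\mu B)\epsilon^2$. Vacuum noise in the layer adds at most $2w\|r_L\Pi\|^2$ to the spectrum. These are the estimates used in Sec. IV C.

### 3. Method (ii)

The same argument for columns gives $(\mathbf T_L-\mathbf T)|0\rangle=\mathbf T\Pi\rho'$. This difference has norm at most $(1+\mu B)\epsilon$, and $\rho'$ obeys the bound in Eq. (B3). By Eq. (B1),

$$
\|(\mathbf T_L-\mathbf T)_{k0}\|\,\|\mathbf T_{k0}\|\le B_s\epsilon\|\rho'\| .
$$

Each of the $(2L+1)^d$ retained terms is therefore in error by at most $\mathcal E$. The omitted terms sum to $r(1-P)\mathbf Nr^\dagger$, whose norm is at most $\|\mathbf N\|\epsilon^2\le\mathcal E$. This proves Eq. (10).

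### 4. Explicit constants

Let $s_0=K^{-1}\ln[1+\alpha/(2C\mu)]$. For $\sum_j|y_j|\le s_0$ we have $\|\mathbf M(\theta+iy)-\mathbf M(\theta)\|\le\alpha/(2C)$. Gronwall's inequality then gives $\|\Phi_t(\theta+iy)\|\le Ce^{-\alpha t/2}$.

The function $\mathbf Q$ extends analytically to this region as $\int_0^\infty\Phi_t(\theta^*)^\dagger\Phi_t(\theta)\,dt$. Hence

$$
s_*\ge s_0,\qquad B_{s_0}\le\frac{2C}\alpha,\qquad\|\mathbf Q_k\|\le\frac{C^2}\alpha e^{-s_0|k|} .
$$

In particular, $q_2$ is finite. We may take $q_+=C^2/(2\alpha)$ and $q_-=1/(2\sup_\theta\|\mathbf M\|)$. Given $C$ and $\alpha$, none of these bounds depends on $\nu$, so slow or nearly commensurate tones cause no small denominators in method (iv).

## Appendix C: Optimality

The inequality in Eq. (17) follows by squaring the Frobenius form of Eq. (B2) and integrating over $\omega$.

For the rate, apply Plancherel's identity in $t$ and Parseval's identity in $\theta$ to Eq. (5):

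$$
\sum_ke^{2y\cdot k}\int\|\mathbf T_{0k}\|_{\rm F}^2\,d\omega=2\pi\int_0^\infty\overline{\|\Phi_t(\theta+iy)\|_{\rm F}^2}\,dt.\tag{C1}
$$

Both sides may be infinite. The right side is finite for $y=\pm se_j$ with $s<s_*$, so $p_L=O(e^{-2sL})$. This proves the upper bound, and it settles the case $s_*=\infty$.

If $s_*<\infty$, continuity of $\lambda$ gives $\lambda(y)=0$ for one of the points $y=\pm s_*e_j$. We use Furman's theorem [22]: for a continuous subadditive cocycle $\phi_N$ over a uniquely ergodic homeomorphism of a compact metric space,

$$
\limsup_{N\to\infty}\frac1N\sup\phi_N\le\inf_N\frac1N\int\phi_N .
$$

Choose $t_0>0$ so that translation by $\nu t_0$ is uniquely ergodic, and take $\phi_N=\ln\|\Phi_{Nt_0}(\theta+iy)\|$. The theorem shows that the continuous subadditive function $\psi(t)=\overline{\ln\|\Phi_t(\theta+iy)\|}$ satisfies $\lim_{t\to\infty}\psi(t)/t\ge0$.

By subadditivity this limit equals $\inf_t\psi(t)/t$, so $\psi(t)\ge0$ for all $t$. Jensen's inequality then makes the integrand on the right of Eq. (C1) at least 1, and the sum on the left diverges. This excludes $p_L=O(e^{-2sL})$ for every $s>s_*$.

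## Appendix D: Convergence for at most two tones

Fix a layer satisfying Eq. (14), and put $\beta=1/(8q_+)$. In this appendix $\mathbf T_L$ is the absorbing inverse and $\mathbf T_L^0$ is the standard one. They are related by

$$
\mathbf T_L^0=(\mathbf I-\mathbf Z)^{-1}\mathbf T_L,\qquad\mathbf Z=\mathbf T_L\mathbf W .
$$

Let $\mathbf X_{\rm d}={\rm diag}[2\beta-i(\omega-k\cdot\nu)]$ and $\mathbf V=\mathbf X_L-\mathbf X_{\rm d}$. The norm of $\mathbf V$ is bounded independently of $L$ and $\omega$. Since $\mathbf T_L=(\mathbf I-\mathbf T_L\mathbf V)\mathbf X_{\rm d}^{-1}$, Result 1 gives, for ${\rm Im}\,\omega\ge-\beta$,

$$
\|\mathbf Z\|_{\rm F}^2\le c\sum_{L-\ell<|k|\le L}\frac1{b^2+({\rm Re}\,\omega-k\cdot\nu)^2},\qquad b=2\beta+{\rm Im}\,\omega.\tag{D1}
$$

### 1. One tone

For $d=1$ the sum tends to zero as $L\to\infty$, uniformly on bounded real intervals. Thus $\|\mathbf T_L^0\|\le16q_+$ there for large $L$.

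The propagator is entire in $t$ and $\theta$. With $t'=iy/\nu$, its composition law gives

$$
\Phi_t(\theta+iy)=\Phi_{t'}(\theta+\nu t)\,\Phi_t(\theta)\,\Phi_{t'}(\theta)^{-1}.
$$

For $|y|=s$, each outer factor has norm at most $\exp[(s\|\mathbf M_0\|+\mu e^{Ks}/K)/|\nu|]$. Hence $s_*=\infty$, and the choice $s=K^{-1}\ln L$ gives $B_s\le e^{O(L)}$. Equations (10) and (11) now yield Eq. (18).

### 2. The exceptional set

For $d=2$ the layer is covered by $4\ell$ coordinate lines. On each line, $k\cdot\nu$ is an arithmetic progression with step at least $\nu_{\min}=\min_j|\nu_j|$. Therefore

$$
\|\mathbf Z\|_{\rm F}^2\le4c\ell\left(\frac1{b^2}+\frac\pi{\nu_{\min}b}\right).\tag{D2}
$$

This also holds for $d=1$. The bound is uniform in $L$ and ${\rm Re}\,\omega$, and it tends to zero as ${\rm Im}\,\omega\to\infty$.

As in the analysis of Hill's method [10], we use the regularized determinant $\mathcal D(\omega)=\det[(\mathbf I-\mathbf Z)e^{\mathbf Z}]$. It obeys Carleman's inequalities,

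$$
|\mathcal D|\le e^{\|\mathbf Z\|_{\rm F}^2/2},\qquad|\mathcal D|\,\|(\mathbf I-\mathbf Z)^{-1}\|\le e^{(1+\|\mathbf Z\|_{\rm F}^2)/2}.\tag{D3}
$$

Both follow by applying $x\le e^{(x^2-1)/2}$ to the singular values of $\mathbf I-\mathbf Z$, omitting the smallest for the second inequality.

Thus $\mathcal D$ is analytic, and bounded by a constant $c_1$, for ${\rm Im}\,\omega\ge-\beta$. Choose $Y>0$ so that $\|\mathbf Z\|_{\rm F}\le\frac12$ on ${\rm Im}\,\omega=Y$. Since $|\ln(1-z)+z|\le|z|^2$ for $|z|\le\frac12$, we have $|\mathcal D|\ge e^{-1/4}$ on that line.

Consider discs centred at $x+iY$ with $x$ real. Jensen's formula on the disc of radius $Y+\beta$ bounds the number of zeros within radius $Y+3\beta/4$ by a constant $J$, independent of $x$ and $L$.

Divide $\mathcal D$ by the Blaschke product of these zeros in the latter disc. The quotient $\tilde{\mathcal D}$ has no zeros there, is bounded by $c_1$, and has modulus at least $e^{-1/4}$ at the centre. Harnack's inequality for $\ln(c_1/|\tilde{\mathcal D}|)$ gives a uniform positive lower bound on $|\tilde{\mathcal D}|$ within radius $Y+\beta/2$. This last disc contains the real interval $[x-\beta/2,x+\beta/2]$.

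Each Blaschke factor has modulus at least the distance to its zero divided by $2(Y+\beta)$. With Eq. (D3), it follows that on every real interval of length $\beta$,

$$
\|\mathbf T_L^0(\omega)\|\le c\,e^{J\sqrt L},\tag{D4}
$$

except on at most $J$ intervals of length $2\beta e^{-\sqrt L}$.

Now fix a bounded band. Call $\omega$ bad at order $L$ if Eq. (D4) fails at some $\omega+k\cdot\nu$ with $|k|\le L$. The bad frequencies are covered by $O(L^d)$ intervals of length $2\beta e^{-\sqrt L}$. Since $\sum_LL^de^{-a\sqrt L}<\infty$ for every $a>0$, the frequencies that are bad infinitely often form a set of Hausdorff dimension zero.

At every other frequency, Eq. (10) holds for large $L$ with $B=ce^{J\sqrt L}$. Letting $s\uparrow s_*$ and taking a countable union of bands proves Eq. (19).

## Appendix E: Growth along the boundary channel

We prove Eq. (23) by showing that each step of Eq. (22) is close to a map of rank one. Put $\zeta=1/(90\Omega)$ and

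$$
\tau_K^2=\sup_{x\in\mathbb R}\sum_{|m-x|>K/2}\frac1{1+(m-x)^2}.
$$

Since $\tau_K\to0$, we can fix an integer $K\ge2\Omega$ with $600\,\tau_K\le\zeta$. We need three estimates.

First, $\|v_j\|^2\le1+\pi$, so $\|v_j\|\le3$.

Second, for real $x$,

$$
\left|\sum_{m\in\mathbb Z}\frac1{[1-i(x-m)]^2}\right|=\frac{\pi^2}{|\sin\pi(x+i)|^2}\ge\frac{\pi^2}{\cosh^2\pi}>\frac1{15}.
$$

Because $\nu_2$ and $\nu_3$ have opposite signs, $|\omega_j|\le\Omega+L\max(\nu_2,|\nu_3|)$. Thus $L-|\omega_j|\to\infty$ uniformly along the path, and the terms $|m|>L$ contribute $o(1)$. For large $L$ we have $|v_j^{\sf T}v_j|\ge\frac1{15}$ for all $j$.

Third, write Eq. (22) as

$$
\xi_{j+1}=h_j(v_{j+1}v_j^{\sf T}+\mathbf R_j)\xi_j .
$$

The matrix $\mathbf R_j$ has entries $-v_{j+1}(m)v_j(m')$ for $|m-m'|>K$, and zero otherwise. Since $|\omega_{j+1}-\omega_j|<1$, a nonzero entry requires $|m-\omega_{j+1}|>K/2$ or $|m'-\omega_j|>K/2$. Hence $\|\mathbf R_j\|_{\rm F}^2\le18\tau_K^2$, and $\|\mathbf R_j\|\le5\tau_K$.

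We now show by induction that

$$
\xi_j=A_j(v_j+u_j),\qquad\|u_j\|\le\zeta.\tag{E1}
$$

The vector $\xi_1$ is $hv_0(0)^2$ times the restriction of $v_1$ to $|m|\le K$. The omitted part of $v_1$ has norm at most $\tau_K$, because $|\omega_1|<\Omega+1$ and $K\ge2\Omega$. So Eq. (E1) holds for $j=1$, with $|A_1|\ge h/(1+\Omega^2)$.

Given Eq. (E1), put $\beta_j=v_j^{\sf T}(v_j+u_j)$. Then $|\beta_j|\ge\frac1{15}-3\zeta\ge\frac1{30}$. The next vector has the same form, with

$$
A_{j+1}=h_j\beta_jA_j,\qquad\|u_{j+1}\|=\frac{\|\mathbf R_j(v_j+u_j)\|}{|\beta_j|}\le30\cdot5\tau_K\cdot4\le\zeta .
$$

This completes the induction and gives $|A_j|\ge(1+\Omega^2)^{-1}\prod_{i<j}(h_i/30)$.

Finally, if $|\omega_j-m|\le\Omega$, then $|v_j(m)|\ge(1+\Omega^2)^{-1/2}\ge2\zeta$. Therefore $|\xi_j(m)|\ge\zeta|A_j|$, which is Eq. (23). The steps $j\le L$ do not involve the third tone, so the bound also applies in Sec. III D.
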